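\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\title[Universality of sign conditions]{Universality of sign conditions for the existence of a positive solution of a sparse polynomial system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the supports and the signs of the coefficients of $d$ polynomials in $d$ variables force a common positive root. We prove that, up to a fixed factor and a Euclidean space, the set of coefficients with no positive solution can be any semialgebraic set defined over $\Q$. Deciding whether given signs force a positive solution is $\forall\exists\R$-complete, and it stays hard for generic coefficients. For integer coefficients it is equivalent to Hilbert's tenth problem over $\Q$. We also show that Viro's patchworking does not compute the minimal number of positive solutions.
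\end{abstract}

\maketitle

\section{Introduction}

The signs of the coefficients of a univariate polynomial force a positive root exactly when the first and the last of them differ. It is natural to look for a necessary and sufficient condition of this kind in several variables. In this paper we determine the complexity of that question, and we show that the exceptions to existence can be as complicated as arbitrary semialgebraic sets.

For $i=1,\dots,d$, let $\A_i^+,\A_i^-\subset\Z^d$ be disjoint finite sets. We call this datum a \emph{sign pattern} $\Sigma$. Its \emph{members} are the systems
\begin{equation}\label{eq:system}
f_i(x)=\sum_{a\in\A_i^+}c_{ia}x^a-\sum_{a\in\A_i^-}c_{ia}x^a=0,\qquad i=1,\dots,d,
\end{equation}
with all $c_{ia}>0$. We denote by $N(\Sigma)\subset\R_{>0}^\Sigma$ the set of coefficient vectors for which \eqref{eq:system} has no solution in $\R_{>0}^d$. We say that $\Sigma$ \emph{forces a positive solution} if $N(\Sigma)$ is empty.

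The same question is asked in terms of the oriented matroid of a coefficient matrix. It also arises for chemical reaction networks, where one wants a positive steady state for all rate constants. Weak reversibility is sufficient for this \cite{Boros}. There are effective criteria for injectivity \cite{MFRCSD}, for bijectivity \cite{MHR}, and for the existence of a unique nondegenerate solution \cite{DM}, in each case for all parameters. The characterization of existence alone is listed in \cite{DM} as Problem~(II) and left open there. For strict inequalities it reduces to linear conditions on the exponents \cite{HS}.

The closest work is that of Bihan, Dickenstein and Giaroli \cite{BDG}. They obtain sufficient sign conditions from Gale duality and degree theory, and they point out that these are not necessary. For circuits, the parity of the number of solutions is given by the rule in \cite{BD}. Bihan \cite{Bihan} has recently computed the topological degree from signs of minors, under a half-space condition, which yields further sufficient conditions. Another candidate for a complete criterion is combinatorial patchworking \cite{Sturmfels}. Itenberg and Roy \cite{IR} conjectured that it gives the maximal number of positive solutions in a sign pattern, and Li and Wang \cite{LW} disproved this. We are concerned with the minimal number.

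Our main result is a universality theorem in the spirit of Mn\"ev \cite{Mnev}. Theorems of this type encode arithmetic by exact relations, and so does the completeness result for surjectivity of rational maps in \cite{BC}. In a sign pattern there seems to be no exact relation to start from, since every coefficient is arbitrary. We produce such relations as follows. A small pattern has two solutions for all coefficients. A second pattern is solvable unless a list of variables takes the same values at both of them. Since two points determine a line, failure of solvability then forces many trinomials to have the same coefficients, and we compute with these trinomials.

Our patterns have many variables and their coefficient matrices are far from uniform. We do not settle the problem for uniform matrices or for a fixed number of variables.

In Section~\ref{sec:back} we collect our tools and exhibit the pattern with two solutions. Section~\ref{sec:main} contains the universality result, Theorem~\ref{th:univ}. In Section~\ref{sec:viro} we give a pattern in five variables for which every generic Viro system has a positive solution while an open set of members has none.

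The unsolvable systems of Theorem~\ref{th:univ} form a set of measure zero. In Section~\ref{sec:generic} we show that the difficulty does not come from this. By Theorem~\ref{th:gap}, it is $\forall\exists\R$-hard even to distinguish the case $N(\Sigma)=\emptyset$ from the case where $N(\Sigma)$ has interior points.

In Section~\ref{sec:conseq} we transfer these results to oriented matroids and reaction networks, and we consider integer coefficients. Together with the recent negative solution of Hilbert's tenth problem over $\Q$ \cite{OpenAI}, Corollary~\ref{cor:integer} shows that no algorithm decides whether all integer systems with given signs have a positive solution.

\section{Sign patterns and degree theory}\label{sec:back}

We fix our conventions, recall the results that we use, and construct the first building block.

\subsection{Conventions}
A solution always means a positive solution. We display a pattern by one of its members. It is understood that, after expanding, each monomial of each equation carries its own arbitrary positive coefficient. Rescaling a variable or an equation by a positive constant preserves the pattern. We write $\one$ for a vector of ones.

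The solutions of a pattern are \emph{locally confined} if every coefficient vector has a neighborhood whose members have all their solutions in a common compact subset of the open orthant.

\subsection{Degree and quantifier elimination}
We use the Poincar\'e--Miranda theorem: a continuous map on a box has a zero if, for each $i$, its $i$-th component has opposite constant signs on the two $i$-th facets. An isolated zero with nonzero local degree persists under small continuous perturbations. The gradient of a smooth function has local degree $1$ at an isolated critical point which is a local minimum \cite{Amann}.

The class $\forall\exists\R$ consists of the problems that reduce in polynomial time to the truth of sentences $\forall\mu\,\exists Y\,\Psi(\mu,Y)$. Here the variables are real and $\Psi$ is a Boolean combination of polynomial inequalities over $\Z$ (see \cite{BC,SS}). It contains the level $\Pi_2^p$ of the polynomial hierarchy.

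\begin{lemma}\label{lem:qe}
There is a polynomial $\chi$ with the following property. Let $\Psi(\delta)$ be a formula of length $n$ with one free variable and two blocks of quantifiers, involving integer polynomials of degree at most $n$. If $\Psi(\delta)$ holds for all small $\delta>0$, then it holds for $0<\delta\le2^{-2^{\chi(n)}}$.
\end{lemma}

\begin{proof}
By \cite[Theorem 14.16]{BPR}, $\Psi$ is equivalent to a quantifier-free formula whose polynomials have degrees and coefficient bit sizes $2^{n^{O(1)}}$. Apply Cauchy's lower bound to their nonzero roots.
\end{proof}

\begin{lemma}\label{lem:wind}
Consider a pattern $(h,h')$ in two variables in which each support is the vertex set of a convex $2g$-gon, with alternating signs. Assume that the outer edge normals of the two polygons are distinct and alternate around the circle. Then every member has a solution, and the solutions are locally confined. Moreover, in logarithmic coordinates, each of $h,h'$ has at least $2g$ zeros on the boundary of any rectangle that contains all solutions in its interior.
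\end{lemma}

\begin{proof}
Choose a direction in each of the $4g$ open sectors cut out by the normals. These directions divide a large circle into $4g$ arcs, each containing one normal. Suppose that this normal belongs to the polygon of $h$. Then one term of $h'$ dominates on the whole arc, while $h$ has opposite signs at the endpoints. This holds for all large radii, locally uniformly in the coefficients.

The roles of $h$ and $h'$ alternate, so $(h,h')$ does not vanish on these circles and has winding number $\pm g$. It has the same winding number along the rectangle. A loop with winding number $\pm g$ meets each coordinate axis at least $2g$ times.
\end{proof}

\subsection{A pattern with two solutions}
Consider the pattern in the variables $t,s$ given by
\begin{equation}\label{eq:switch}
h_1=1-t^4+(t^2-t)(s+s^{-1}),\qquad
h_2=s^2-s^{-2}-(s-s^{-1})(t^3+t^{-3}).
\end{equation}

\begin{prop}\label{prop:switch}
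The solutions of \eqref{eq:switch} are locally confined, and the following hold.
\begin{enumerate}
\item There is $\varepsilon_0>0$ such that every member has two solutions at distance at least $\varepsilon_0$ in logarithmic coordinates.
\item There is a member with rational coefficients whose only solutions are $(t,s)=(1,1)$ and $(2,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
The supports are hexagons with alternating signs. The outer normals are $(1,\pm2)$, $(0,\pm1)$, $(-1,\pm1)$ for $h_1$ and $(\pm1,0)$, $(\pm1,\pm3)$ for $h_2$. So Lemma~\ref{lem:wind} applies with $g=3$.

Suppose that (1) fails, and work in logarithmic coordinates. After rescaling, there is a sequence of members whose solution sets shrink to the origin and whose first polynomials converge to some $h^*\ne0$.

The exponents $(0,0)$, $(4,0)$, $(1,\pm1)$, $(2,\pm1)$ lie on no conic. Indeed, the conics through the last four points are $\alpha(a-1)(a-2)+\beta(b^2-1)=0$, and the first two points give $\beta=2\alpha=6\alpha$. Hence the partial derivatives of $h^*$ of order at most $2$ cannot all vanish at the origin.

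Choose linear coordinates $(\xi,\eta)$ with $\partial_\eta^jh^*(0)\neq0$ for some $j\le2$. There is a rectangle around the origin on which $\partial_\eta^jh^*\ne0$ and on whose horizontal sides $h^*\neq0$. The same holds for $h_1$ far along the sequence. By Rolle's theorem, $h_1$ then has at most four zeros on the boundary. This contradicts Lemma~\ref{lem:wind}.

For (2), take
\[
h_1=8-t^4+\tfrac12t(11t-18)(s+s^{-1}),\qquad
h_2=(s-s^{-1})\bigl(s+s^{-1}-\tfrac29t^3-\tfrac{16}9t^{-3}\bigr).
\]
On $s=1$ we have $h_2=0$ and $h_1=-(t-1)^2(t-2)(t+4)$. If $h_2=0$ and $s\ne1$, then
\[
0<s+s^{-1}-2=\frac{2(t^3-1)(t^3-8)}{9t^3},
\]
so $t<1$ or $t>2$. Substituting, we get
\[
9h_1=(t-1)(t-2)\bigl[(11t-18)(t^2+3t+7+6t^{-1}+4t^{-2})-9(t^2+3t-4)\bigr].
\]
For $t<1$ the bracket is less than $-49+36<0$. For $t>2$ it exceeds $11t^3+6t^2-4t-90>0$. So $h_1\neq0$.
\end{proof}

\section{Universality via calibration and degree theory}\label{sec:main}

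We first attach a pattern $\B(G)$ to a system $G$ with fixed integer coefficients. All its members are solvable, and we show that those whose solutions agree in certain coordinates reproduce $G$ exactly. We then prove our main result, Theorem~\ref{th:univ}.

\subsection{Calibration}
Let $y=(y_0,\dots,y_m)$ and $z=(z_1,\dots,z_p)$. Consider expressions
\[
G_i=\sum_{j=1}^{\ell_i}M_{ij}^+-\sum_{j=1}^{\ell_i}M_{ij}^-,\qquad i=0,\dots,m,
\]
where the $M_{ij}^\pm$ are Laurent monomials in $(y,z)$, with repetitions allowed. For $\mu\in[0,1]^p$, let $G^\mu(y)$ be obtained by substituting $z_j=\mu_jy_0+1-\mu_j$. Note that $G^\mu(\one)=0$.

\begin{definition}\label{def:adm}
We say that $G$ is \emph{admissible} if there are weights $\omega_i>0$ such that the following holds, with $z_j=y_0+1$, on the boxes $B_\Lambda=\prod_i[\Lambda^{-\omega_i},\Lambda^{\omega_i}]$. As $\Lambda\to\infty$, the ratio $(1+\sum_jM_{ij}^{\mp})/\sum_jM_{ij}^{\pm}$ tends to $0$ uniformly on the facet $y_i=\Lambda^{\pm\omega_i}$, for each $i$ and each choice of sign.
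\end{definition}

Given monomials $u,v$, a \emph{gate} is a new variable $w=[u,v]$ together with the equation
\begin{equation}\label{eq:gate}
rw=tu+v,
\end{equation}
where $r$ and $t$ are common to all gates. To a list of monomials $M_1,\dots,M_\ell$ we attach the gates
\[
w_{j,i}=[w_{j,i-1},1]\quad(1\le i\le j),\qquad W_j=[W_{j-1},w_{j,j}],\qquad j=1,\dots,\ell,
\]
where $w_{j,0}=M_j$ and $W_0=1$. We call $W_\ell$ the \emph{output} of the list. If each gate computes $\lambda u+(1-\lambda)v$ with the same $\lambda$, then $w_{j,j}-1=\lambda^j(M_j-1)$, and so
\begin{equation}\label{eq:output}
W_\ell=1+\lambda^\ell(1-\lambda)\sum_{j=1}^\ell(M_j-1).
\end{equation}

The pattern $\B(G)$ consists of:
\begin{itemize}
\item[(B1)] the two equations \eqref{eq:switch} in $t,s$;
\item[(B2)] the equation $r=t+1$;
\item[(B3)] the equations $z_j=y_0+1$, for $j=1,\dots,p$;
\item[(B4)] the gates of the lists $(M_{ij}^+)_j$ and $(M_{ij}^-)_j$, with outputs $W_i^+$ and $W_i^-$;
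\item[(B5)] the equations $W_i^+=W_i^-$, for $i=0,\dots,m$.
\end{itemize}
It has as many equations as variables. We denote by $q=(q_1,\dots,q_k)$ the list of all its variables except $t$ and $r$.

A member of $\B(G)$ is \emph{calibrated with parameter} $\mu\in(0,1)^p$ if, up to rescaling the equations, (B2)--(B5) read
\[
r=\gamma t+\gamma',\qquad z_j=\mu_jy_0+1-\mu_j,\qquad rw=\gamma tu+\gamma'v,\qquad W_i^+=W_i^-,
\]
with the same $\gamma,\gamma'>0$ in (B2) and in every gate.

\begin{lemma}\label{lem:calib}
Let $G$ be admissible.
\begin{enumerate}
\item In every member of $\B(G)$, each solution of {\rm(B1)} extends to a solution. The solutions of $\B(G)$ are locally confined.
\item In a calibrated member, the extensions of a solution of {\rm(B1)} correspond to the positive zeros $y$ of $G^\mu$. For $y=\one$, all the $z_j$ and all the gate variables equal $1$.
\item A member in which $q=\one$ at every solution is calibrated.
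\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a solution of (B1), which determines $r$. Equations (B3) and (B4) determine $z$ and the gate variables as positive functions of $y$. Each $W_i^\pm$ is a linear combination, with positive coefficients, of $1$ and the $M_{ij}^\pm$. The coefficients in (B3) change these monomials only by bounded factors.

By admissibility, the difference of the two sides of the $i$-th equation (B5) has opposite signs on the two $i$-th facets of $B_\Lambda$, for all large $\Lambda$ and locally uniformly in the coefficients. Both claims follow, the first by the Poincar\'e--Miranda theorem.

(2) Every gate computes $\lambda u+(1-\lambda)v$ with $\lambda=\gamma t/(\gamma t+\gamma')\in(0,1)$. By \eqref{eq:output}, $W_i^+-W_i^-=\lambda^{\ell_i}(1-\lambda)G_i^\mu(y)$.

(3) By Proposition~\ref{prop:switch} and (1), there are two solutions with different $(t,s)$. Both have $s=1$, so they have different values of $t$. Write (B2) as $r=\gamma t+\gamma'$ and a gate as $rw=\delta tu+\delta'v$. Since $u=v=w=1$ at both solutions, $\gamma t+\gamma'=\delta t+\delta'$ for two values of $t$. Hence $(\delta,\delta')=(\gamma,\gamma')$. Equations (B3) and (B5) have the required form because they hold at $q=\one$.
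\end{proof}

\subsection{Testing an equality}
We now introduce variables $u_1,\dots,u_k,\rho$ and the equations
\begin{equation}\label{eq:test}
\begin{aligned}
a_jq_j+b_ju_j&=a_j'+b_j'\rho^2/u_j\qquad(j=1,\dots,k),\\
\textstyle\sum_j(e_ju_j+e_j'\rho^2/u_j)&=\alpha\rho+\beta\rho^2,
\end{aligned}
\end{equation}
where the positive coefficients are shown. Put
\[
q_j^0=a_j'/a_j,\qquad \alpha_0=\sum_j\Bigl(e_j\sqrt{b_j'/b_j}+e_j'\sqrt{b_j/b_j'}\Bigr).
\]

\begin{lemma}\label{lem:test}
For fixed $q\in\R_{>0}^k$, system \eqref{eq:test} has no solution if and only if $q=q^0$ and $\alpha\ge\alpha_0$.
\end{lemma}

\begin{proof}
For $\rho>0$, the $j$-th equation has a unique positive root $u_j$. It is continuous in $\rho$ and satisfies
\[
b_ju_j+b_j'\rho^2/u_j=\sqrt{(a_jq_j-a_j')^2+4b_jb_j'\rho^2}.
\]
If $q\ne q^0$, the left side of the last equation stays away from $0$ as $\rho\to0$, and it is $O(\rho)$ as $\rho\to\infty$. So there is a solution. If $q=q^0$, then $u_j=\rho\sqrt{b_j'/b_j}$, and the last equation becomes $\alpha_0-\alpha=\beta\rho$.
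\end{proof}

\subsection{The universality theorem}

\begin{thm}\label{th:univ}
Let $S\subset(0,1)^p$ be a semialgebraic set defined over $\Q$. There is a sign pattern $\Sigma$ with the following properties.
\begin{enumerate}
\item $N(\Sigma)$ is semialgebraically homeomorphic to $S\times K\times\R^e$ for some $e$, where $K$ is a nonempty semialgebraic set that does not depend on $S$.
\item The projection $\pi\colon N(\Sigma)\to S$ is given by Laurent monomials in the coefficients. It has a section which is the restriction of an affine map defined over $\Q$.
\item $\Sigma$ can be computed in polynomial time from an existential formula for the complement of $S$.
\end{enumerate}
\end{thm}

\begin{proof}
Introduce a variable for each subterm of the formula, write it as a system of quadratic equations, and add their squares. We get $f\in\Z[\mu,Y_1,\dots,Y_m]$ of degree at most $4$, with polynomially bounded coefficients, such that for $\mu\in(0,1)^p$,
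\[
\mu\notin S\iff f(\mu,Y)=0\text{ for some }Y\in\R^m.
\]
Set
\begin{equation}\label{eq:theta}
\theta_i=y_i-y_i^{-1},\qquad \zeta_j=(z_j-1)(1+y_0^{-1}).
\end{equation}
The map $y\mapsto\theta$ is a diffeomorphism $\R_{>0}^{m+1}\to\R^{m+1}$. The substitution $z_j=\mu_jy_0+1-\mu_j$ gives $\zeta_j=\mu_j\theta_0$.

We use the classical compactification of a real algebraic set by one point, via stereographic projection. Let
\[
E=\sum_{i=0}^m\theta_i^2-\theta_0,\qquad
\phi=\theta_0^4\,f\Bigl(\frac{\zeta}{\theta_0},\frac{\theta_1}{\theta_0},\dots,\frac{\theta_m}{\theta_0}\Bigr),\qquad
g=E^6+\phi^2.
\]
Here $\phi$ is a form of degree $4$ in $(\theta,\zeta)$. The sphere $E=0$ consists of the origin and the points $\theta=(1,Y)/(1+|Y|^2)$, $Y\in\R^m$. So after the substitution, the zeros of $g$ are $y=\one$ and one further point for each real zero $Y$ of $f(\mu,\cdot)$.

Expand $g$ in Laurent monomials in $(y,z)$, without cancellation, as $g=P-Q$. Define
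\[
G_i=\theta_ig=(y_iP+y_i^{-1}Q)-(y_i^{-1}P+y_iQ).
\]
Then $G^\mu$ has the same zeros as $g$. Thus $\one$ is its only zero if and only if $\mu\in S$.

Take all weights equal to $1$. On $B_\Lambda$, with $z_j=y_0+1$, the monomials of $\theta_i$ and $\zeta_j$ are $O(\Lambda)$. In $E$, the monomials $y_i^{\pm2}$ have positive sign and all others are $O(\Lambda)$. Hence $Q=O(\Lambda^{11})$, $P=O(\Lambda^{12})$, and $P$ contains each $y_i^{\pm12}$. On the facet $y_i=\Lambda^{\pm1}$, the part of $G_i$ with sign $\pm$ is therefore at least $\Lambda^{13}$, and the other part is $O(\Lambda^{12})$. So $G$ is admissible.

Let $\Sigma$ be the union of $\B(G)$ and \eqref{eq:test}. The lists have polynomial length, which proves (3). By Lemmas~\ref{lem:calib}(1) and~\ref{lem:test}, a member has no solution if and only if $\alpha\geq\alpha_0$ and $q=q^0$ at every solution of its $\B(G)$ part.

Record $q^0$, and rescale each variable $q_j$ by $q_j^0$ so that $a_j=a_j'$. By Lemma~\ref{lem:calib}, the member has no solution if and only if, after this rescaling,
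\begin{itemize}
\item[(a)] $\alpha\ge\alpha_0$, and all solutions of (B1) have $s=1$;
\item[(b)] the $\B(G)$ part is calibrated, with parameter $\mu\in S$.
\end{itemize}

Let $K_0$ be the set of members of \eqref{eq:switch} all of whose solutions have $s=1$. It is nonempty by Proposition~\ref{prop:switch}(2). Put $K=K_0\times[0,\infty)$, where the last coordinate is $\alpha-\alpha_0$. The remaining data are $q^0$, the numbers $\gamma,\gamma'$, a factor for each equation (B2)--(B5), and the other coefficients of \eqref{eq:test}. These are free positive numbers, which proves (1).

If the original $j$-th equation (B3) is $\kappa_1z_j=\kappa_2y_0+\kappa_3$, then $\mu_j=\kappa_2q^0_{y_0}/(\kappa_1q^0_{z_j})$, a Laurent monomial in the coefficients. For the section, take the member of Proposition~\ref{prop:switch}(2) in (B1), the equations $z_j=\mu_jy_0+1-\mu_j$ in (B3), $\alpha=2k$, and all other coefficients equal to $1$.
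\end{proof}

\begin{example}
For $S=\{1/\sqrt2\}$ we get a pattern in which every member with rational coefficients has a positive solution, but some real member has none. More generally, for a subfield $F\subset\R$, the set $N(\Sigma)$ has a point over $F$ if and only if $S$ does. Also, $S$ is a retract of $N(\Sigma)$, so $N(\Sigma)$ can have arbitrarily complicated homology.
\end{example}

\section{Patchworking}\label{sec:viro}

In this section we study one explicit pattern. It shows that patchworking can miss an open set of unsolvable systems, and it will be used again in Section~\ref{sec:generic}.

Let $\mathcal H(q)$ be the pattern in the variables $t,s,u_1,u_2,u_3$, depending on a positive number $q$, given by
\begin{gather*}
h_2(t,s)=0,\qquad u_1(1+t+t/s)=1,\qquad u_2(1+t+ts)=1,\\
u_3(s+s^{-1})=t,\qquad u_1+u_2+u_3=q,
\end{gather*}
with $h_2$ as in \eqref{eq:switch}. Eliminating the $u_i$, a member becomes $h_2=0$, $\Phi=q$, where
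\[
\Phi=\frac{A}{1+a_1t+a_2t/s}+\frac{B}{1+b_1t+b_2ts}+\frac{t}{e_1s+e_2/s}.
\]
The positive numbers $A,B,a_i,b_i,e_i$ are nonconstant Laurent monomials in the coefficients, and they can take arbitrary values.

\begin{prop}\label{prop:hole}
\begin{enumerate}
\item If a member of $\mathcal H(q)$ has no solution, then $\max(A,B)\le q\le A+B$.
\item There is an open set of pairs $(c,q)$, containing a pair with $q=1$, for which the member with coefficients $c$ has no solution.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the rectangle $|\log t|\le L$, $|\log s|\le4L$, with $L$ large. On its horizontal sides one of the terms $s^{\pm2}$ dominates in $h_2$. On a vertical side, $h_2$ has at most three roots by Descartes' rule. Comparing terms shows that it has exactly three simple roots there, with $s$ of the order of $t^{-3}$, $1$ and $t^3$. In counterclockwise order, these six points $P_1,\dots,P_6$ and the limits of $\Phi$ at them as $L\to\infty$ are as follows.
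\[
\begin{array}{c|ccc|ccc}
 &\multicolumn{3}{c|}{t\to\infty}&\multicolumn{3}{c}{t\to0}\\
s&t^{-3}&1&t^3&t^{-3}&1&t^3\\ \hline
\lim\Phi&0&\infty&0&A&A+B&B
\end{array}
\]
If there is no solution, the winding number of $(h_2,\Phi-q)$ along the rectangle is zero. Hence $\sum_j(-1)^j\sign(\Phi(P_j)-q)=0$. For large $L$, the first three terms add up to $3$. If $q>A+B$, the last three add up to $-1$. If $q<A$ or $q<B$, they add up to at least $-1$. In both cases the sum is nonzero, which proves (1).

For (2), take
\[
h_2=(s-s^{-1})\bigl(s+s^{-1}-100(t^3+t^{-3})\bigr),\qquad
\Phi=\frac1{1+t+t/s}+\frac1{1+t+ts}+\frac{8t}{s+s^{-1}}.
\]
On $s=1$ we have $\Phi=2/(1+2t)+4t\ge2$. If $h_2=0$ and $s>1$, then $ts\ge50$ and $\Phi\le1+\frac1{50}+\frac8{100}=1.1$. The case $s<1$ is symmetric. So $\Phi=3/2$ has no solution on $h_2=0$.

The six limits differ from $3/2$, and the convergence is locally uniform in the coefficients. Thus nearby systems have no solution outside a fixed rectangle, and by compactness they have none inside it. Finally, absorb the factor $3/2$ into the coefficient of $q$.
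\end{proof}

A \emph{Viro system} in a pattern has coefficients $c_{ia}\tau^{\eta_{ia}}$, where $c$ is fixed, $\eta$ is a real vector of heights and $\tau>0$ is small.

\begin{cor}\label{cor:viro}
In the pattern $\mathcal H(1)$, every Viro system with heights outside two hyperplanes has a positive solution, but $N(\mathcal H(1))$ has nonempty interior. In particular, patchworking does not give the minimal number of positive solutions of the generic members of a sign pattern.
\end{cor}

\begin{proof}
For such heights, each of $A,B$ tends to $0$ or $\infty$ as $\tau\to0$. So eventually $A+B<1$ or $\max(A,B)>1$. Apply Proposition~\ref{prop:hole}.
\end{proof}

\section{Generic coefficients}\label{sec:generic}

The aim of this section is Theorem~\ref{th:gap}. We replace the exact test \eqref{eq:test} by a test with a very small positive tolerance, and we arrange that the zeros of $G^\mu$ survive errors of that size.

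For a member of a pattern and a Laurent monomial $q$ in its variables, let
\[
\osc(q)=\sup\log q-\inf\log q,
\]
where the bounds are taken over all solutions.

\subsection{Bounding oscillations}
Given monomials $q_1,q_2$ in the variables of a pattern, let $\mathcal R(q_1,q_2)$ be the following block in two new variables $x,v$:
\[
x+x^{-1}=v+v^{-1},\qquad x(q_1v-v^{-1})=x^{-1}(q_2v-v^{-1}).
\]
We call $v$ its \emph{output}. For fixed $q_1,q_2$, Lemma~\ref{lem:wind} applies with $g=2$. So appending this block extends every solution and preserves local confinement. If all its coefficients are $1$ and $q_1=q_2=1$, its only solution is $x=v=1$.

\begin{lemma}\label{lem:osc}
In every solvable member of the enlarged pattern:
\begin{enumerate}
\item $\osc(q_i)\le2\osc(v)$ for $i=1,2$;
\item if $q_2=1$ and $\osc(x),\osc(v)\le\delta\le1/10$, then $\osc(q_1)\le40\delta^2$.
\end{enumerate}
\end{lemma}

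\begin{proof}
Fix a solution of the old system, and write the second equation as
\[
x(av-b/v)-x^{-1}(cv-e/v)=0.
\]
Here $a/q_1$, $c/q_2$, $b$ and $e$ are constants of the member. Let $v_1,v_2$ be the infimum and supremum of $v$ over all solutions of the enlarged system. We may assume $0<v_1\le v_2<\infty$.

Take generic $v_1'<v_1$ and $v_2'>v_2$, and a large $\Lambda$. On each side of $[\Lambda^{-1},\Lambda]\times[v_1',v_2']$, our polynomial is nonzero with at most two terms, so it has at most one zero. By Lemma~\ref{lem:wind} it has four zeros on the boundary, hence one on each side. As $\Lambda\to\infty$, the zeros on the vertical sides tend to $\sqrt{b/a}$ and $\sqrt{e/c}$. So these two numbers lie in $[v_1,v_2]$, which gives (1).

Exchanging $x$ and $v$, we find that $\sqrt{c/a}$ lies between the infimum and supremum of $x$. At a solution, let $a'=axv$, $b'=bx/v$, $c'=cv/x$ and $e'=e/(xv)$. Then $|\log(a'/b')|\le2\delta$ and $|\log(a'/c')|\le2\delta$. Since $a'+e'=b'+c'$,
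\[
\frac{ae}{bc}=\frac{a'e'}{b'c'}=1-\Bigl(\frac{a'}{b'}-1\Bigr)\Bigl(\frac{a'}{c'}-1\Bigr).
\]
Each factor is at most $3\delta$ in absolute value, so $|\log(ae/bc)|\le18\delta^2$. As $ae/bc$ is a constant multiple of $q_1$, we get (2).
\end{proof}

An \emph{amplifier} with input $q$ is the block $\mathcal R(q,1)$, in variables $x,v$, followed by the block $\mathcal R(x,v)$. Let $v'$ be the output of the second block. By Lemma~\ref{lem:osc},
\begin{equation}\label{eq:amp}
\osc(v')\le\tfrac1{320}\quad\Longrightarrow\quad160\osc(q)\le\bigl(160\osc(v')\bigr)^2.
\end{equation}

\subsection{Stable zeros}
Consider sentences
\begin{equation}\label{eq:sentence}
\forall\mu\in[0,1]^p\ \ \exists Y\in[-1,1]^m:\ \Psi(\mu,Y),
\end{equation}
where $\Psi$ is built from non-strict polynomial inequalities by conjunctions and disjunctions. Deciding them is $\forall\exists\R$-complete. This is the bounded closed case at the second level in \cite{SS}, which is deduced there from \cite{JKM}. The next proof uses two standard devices, repeated squaring and the addition of pure powers (see \cite{BPR}).

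\begin{lemma}\label{lem:normal}
From \eqref{eq:sentence} one can compute in polynomial time an admissible $G$, with monomials of bounded degree and possibly a larger $p$, such that:
\begin{enumerate}
\item if the sentence is true, then for every $\mu\in[0,1]^p$ the map $G^\mu$ has an isolated zero with nonzero local degree and $y_0>3/2$;
\item if it is false, then for some $\mu\in(0,1)^p$ the only positive zero of $G^\mu$ is $\one$.
\end{enumerate}
\end{lemma}

\begin{proof}
Introduce a variable for each subterm of $\Psi$, divided by a power of $2$ so that it lies in $[-1,1]$. Express conjunctions and disjunctions by minima and maxima. Express $w\geq0$ by $w=v^2$, and $w=|u|$ by $w^2=u^2$, $w\ge0$. Express the bounds on $Y$ by $Y_i^2+Y_i'^2=1$.

Adding the squares of these equations and enlarging $m$, we get $f(\mu,Y)\ge0$ of degree at most $4$, with polynomially bounded integer coefficients. The sentence says that $f(\mu,\cdot)$ has a real zero for each $\mu\in[0,1]^p$, and all such zeros lie in $[-1,1]^m$.

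By compactness and Lemma~\ref{lem:qe}, we can compute a polynomially bounded $L$ with the following property. If the sentence is false, there is $\mu\in(0,1)^p$ with $f(\mu,\cdot)>(m+1)2^{-2^L}$ on $[-m-1,m+1]^m$. Append new parameters $\nu_1,\dots,\nu_L$ to $\mu$, and put
\[
\tau=(2\nu_1-1)^2+\sum_{j<L}(\nu_{j+1}-\nu_j^2)^2+\nu_L^2.
\]
Then $\tau>0$ everywhere, and $\tau=2^{-2^L}$ when $\nu_j=2^{-2^{j-1}}$ for all $j$. Define the polynomial
\[
g(\mu,Y)=\sum_iY_i^6+\tau^5f(\mu,Y/\tau)-(m+1)\tau^6.
\]
It satisfies
\[
g(\mu,\tau Y)=\tau^5\Bigl(f(\mu,Y)+\tau\bigl(\textstyle\sum_iY_i^6-m-1\bigr)\Bigr).
\]
If the sentence is true, $g(\mu,\cdot)$ therefore takes a negative value for every $\mu$ in the closed cube. If it is false, $g(\mu,\cdot)$ is everywhere positive for some $\mu$ in the open cube.

Every term $\mu^\alpha Y^\beta$ of $g$ other than the $Y_i^6$ has $|\beta|\le4$ and $|\alpha|+5|\beta|\le24$. With the notation \eqref{eq:theta}, set
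\[
\Gamma=\theta_0^{30}\,g\Bigl(\frac\zeta{\theta_0},\frac{\theta_1}{\theta_0^5},\dots,\frac{\theta_m}{\theta_0^5}\Bigr),\quad
G_0=\theta_0\Gamma+\theta_0^{37}(\theta_0-1)^2,\quad
G_i=\frac{\partial\Gamma}{\partial\theta_i}\quad(i\ge1).
\]
Here $\Gamma$ is $\sum_{i\geq1}\theta_i^6$ plus a polynomial in $(\theta,\zeta)$ divisible by $\theta_0$. Expand the $G_i$ in Laurent monomials in $(y,z)$ without cancellation. They vanish at $\one$, so the two signs occur equally often.

Take $\omega_0=1$ and $\omega_i=6$ for $i\ge1$. On $B_\Lambda$, the monomials of $\Gamma$ coming from $\mu^\alpha Y^\beta$ are $O(\Lambda^{30+|\beta|})$. For $i\ge1$, on the facet $y_i=\Lambda^{\pm6}$, the term $\pm6y_i^{\pm5}$ of $G_i$ has order $\Lambda^{30}$ and all others are $O(\Lambda^{28})$. On the facet $y_0=\Lambda^{\pm1}$, the term $\pm y_0^{\pm39}$ of $G_0$ has order $\Lambda^{39}$ and all others are $O(\Lambda^{38})$. So $G$ is admissible.

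If $\theta_0=0$, then $G_i^\mu=6\theta_i^5$ for $i\geq1$, and the only zero is $y=\one$. If $\theta_0\ne0$, use the coordinates $\theta_0$ and $Y_i=\theta_i/\theta_0^5$. Then
\[
G_0^\mu=\theta_0^{31}\bigl(g(\mu,Y)+\theta_0^6(\theta_0-1)^2\bigr),\qquad
G_i^\mu=\theta_0^{25}\,\frac{\partial g}{\partial Y_i}(\mu,Y).
\]
This gives (2).

For (1), let $Y^*$ be a global minimizer of $g(\mu,\cdot)$. The critical points are finite in number, because $\partial g/\partial Y_i$ is $6Y_i^5$ plus terms of lower degree. So the gradient has local degree $1$ at $Y^*$. As $g(\mu,Y^*)<0$, the equation $g(\mu,Y^*)+\theta_0^6(\theta_0-1)^2=0$ has a simple root $\theta_0^*>1$.

Near $(\theta_0^*,Y^*)$, the linear homotopy replacing $g(\mu,Y)$ by $g(\mu,Y^*)$ in the first component has no other zero. It ends at a product map, up to nonvanishing factors. Hence the local degree is $\pm1$. Finally, $\theta_0^*>1$ gives $y_0>3/2$.
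\end{proof}

We next prove an approximate form of Lemma~\ref{lem:calib}(3). To the list $q_1,\dots,q_k$ of Section~\ref{sec:main} we add the monomial $q_0=r^2/t$.

\begin{lemma}\label{lem:approx}
Let $G$ be admissible and satisfy the conclusion of Lemma~\ref{lem:normal}(1). For each $T>0$ there is $\delta>0$ such that no member of $\B(G)$ has $\osc(t)\le T$ and $\osc(q_j)\le\delta$ for all $j=0,\dots,k$.
\end{lemma}

\begin{proof}
Otherwise, take a sequence of members with $\osc(t)\le T$ and $\osc(q_j)\to0$ for all $j$. In each, choose two solutions of (B1) at distance at least $\varepsilon_0$ and extend them by Lemma~\ref{lem:calib}(1). Rescale the variables so that the first solution is $\one$. After rescaling the equations, (B2)--(B5) read
\[
r=\lambda t+1-\lambda,\quad z_j=\mu_jy_0+1-\mu_j,\quad rw=\lambda_wtu+(1-\lambda_w)v,\quad W_i^+=W_i^-,
\]
with $\lambda,\lambda_w,\mu_j\in(0,1)$.

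Pass to a subsequence in which these numbers converge, and let $\mu^*$ be the limit of $\mu$. We may also assume that the $t$-coordinate of the second solution converges to some $t^*>0$. We have $t^*\ne1$ because $\osc(s)\to0$.

At the second solution, $q\to\one$ and $r\to\sqrt{t^*}$. So the limits of $\lambda$ and of each $\lambda_w$ solve $\sqrt{t^*}=\lambda t^*+1-\lambda$. They are therefore all equal to $\lambda_*=1/(1+\sqrt{t^*})\in(0,1)$.

Over the first solution of (B1) we have $t=r=1$. By \eqref{eq:output}, the functions $W_i^+-W_i^-$ of $y$ converge locally uniformly to $\lambda_*^{\ell_i}(1-\lambda_*)G_i^{\mu^*}$. The zero with nonzero local degree persists, so the late members have a solution with $y_0>3/2$. This contradicts $\osc(y_0)\to0$.
\end{proof}

\subsection{The gap theorem}

\begin{thm}\label{th:gap}
From a sentence \eqref{eq:sentence} one can compute in polynomial time a sign pattern $\Sigma$ such that $N(\Sigma)$ is empty if the sentence is true, and $N(\Sigma)$ has nonempty interior if it is false.
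\end{thm}

\begin{proof}
Let $G$ be given by Lemma~\ref{lem:normal}. Append to $\B(G)$ the following blocks, each in new variables, where the integers $L$ and $\nu$ are chosen below:
\begin{enumerate}
\item[(i)] $\mathcal R(q_0,q_1)$ with output $v_1$, and $\mathcal R(v_{j-1},q_j)$ with output $v_j$ for $j=2,\dots,k$;
\item[(ii)] a chain of $L$ amplifiers, with first input $v_k$ and last output $V$;
\item[(iii)] the equation $\tilde t^{\,\nu}=t$;
\item[(iv)] $\mathcal R(V,\tilde t)$, with output $v$;
\item[(v)] $\mathcal H(v^{500})$.
\end{enumerate}
Let $\Sigma$ be the resulting pattern, and let $\Sigma'$ be the pattern without (v). In $\Sigma'$ every solution of an initial group of blocks extends, and the solutions are locally confined. All oscillations below refer to $\Sigma'$.

We first choose $\nu$. Give (iv) the coefficients $1$, and give (v) coefficients $c$ such that $(c,1)$ lies in the open set $\mathcal U$ of Proposition~\ref{prop:hole}(2). For $V=\tilde t=1$, block (iv) forces $v=1$. By local confinement, there is an absolute constant $\nu$ such that $(c,v^{500})\in\mathcal U$ at all solutions of (iv) with $V=1$ and $1\le\tilde t\le2^{1/\nu}$.

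Suppose that the sentence is true and that a member of $\Sigma$ has no solution. By Proposition~\ref{prop:hole}(1), all values of $v^{500}$ lie in $[\max(A,B),A+B]$. Hence $\osc(v)\le(\log2)/500$. By Lemma~\ref{lem:osc}(1), both $\osc(V)$ and $\osc(\tilde t)$ are at most $1/320$. Using \eqref{eq:amp} along (ii) and Lemma~\ref{lem:osc}(1) along (i), we obtain
\[
\osc(t)\le\nu/320,\qquad \osc(q_j)\le2^k\,2^{-2^L}\quad(j=0,\dots,k).
\]

Fix an integer $T'\ge\exp(\nu/320)$. By Lemma~\ref{lem:approx}, the following holds for all small $\delta>0$: every member of $\B(G)$ has two solutions at which the ratio of the values of $t$ exceeds $T'$, or the ratio of the values of some $q_j$ exceeds $1+\delta$. This is a formula with two quantifier blocks and of polynomial length. By Lemma~\ref{lem:qe}, it holds for $\delta=2^{-2^{L'}}$, where $L'$ is polynomially bounded and computable from that length. Taking $L=L'+k+1$ gives a contradiction. So $N(\Sigma)=\emptyset$.

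Suppose now that the sentence is false. In (B1) take the member of Proposition~\ref{prop:switch}(2). Calibrate the rest of $\B(G)$ with the parameter $\mu$ of Lemma~\ref{lem:normal}(2) and with
\[
r=\frac{t+\sqrt2}{1+\sqrt2}.
\]
This member has exactly two solutions, with $(t,r)=(1,1)$ and $(2,\sqrt2)$. At both, $q_j=1$ for all $j=0,\dots,k$.

Give (i)--(iv) the coefficients $1$ and (v) the coefficients $c$. Then $V=1$ and $\tilde t\in\{1,2^{1/\nu}\}$ at every solution of $\Sigma'$, so $(c,v^{500})\in\mathcal U$. Since $\mathcal U$ is open and the solutions of $\Sigma'$ are locally confined, this remains true for all nearby coefficients. Hence $N(\Sigma)$ has an interior point.
\end{proof}

\section{Oriented matroids and integer coefficients}\label{sec:conseq}

We end with the consequences for the other usual forms of sign conditions and for systems defined over $\Z$.

\subsection{Oriented matroids and reaction networks}
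Following \cite{BDG}, write a system as $\sum_jc_{ij}x^{a_j}=0$, $i=1,\dots,d$. Assume that $C=(c_{ij})$ has rank $d$ and that the distinct exponents $a_j\in\Z^d$ affinely span $\R^d$.

\begin{cor}\label{cor:complexity}
Deciding whether a sign pattern forces a positive solution is $\forall\exists\R$-complete. Deciding whether almost all its members have one is $\forall\exists\R$-hard. Both hardness statements also hold for each of the following families:
\begin{enumerate}
\item the systems with given exponents and coefficient matrix $C\diag(\kappa)$, where $C$ is a given integer matrix and $\kappa$ is positive;
\item the systems with given exponents whose coefficient matrix has maximal minors of the same signs as those of $C$;
\item the steady state equations of a given mass-action network, with arbitrary positive rate constants.
\end{enumerate}
\end{cor}

\begin{proof}
The problem is in $\forall\exists\R$ by its definition, with powers computed by repeated squaring. Hardness follows from Theorem~\ref{th:gap}. For all coefficients, it also follows directly from Theorem~\ref{th:univ}.

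Multiply the equations of $\Sigma$ by monomials so that their supports are pairwise disjoint, have positive entries, and together span $\R^d$ affinely. Let $C$ be the matrix of signs, which has one nonzero entry in each column. Then family (1) is exactly the set of members of $\Sigma$.

Let $C'$ have maximal minors of the same signs as $C$. Choose a nonsingular maximal submatrix of $C$, and multiply $C'$ on the left so that it agrees with $C$ on those columns. By Cramer's rule, the result has the same signs as $C$ in every entry. So family (2) consists of the members of $\Sigma$ up to invertible row operations.

For (3), attach to each $a\in\A_i^\pm$ the reaction $a\to a\pm e_i$, where $e_i$ is the $i$-th unit vector, with rate constant $c_{ia}$. The mass-action equations are $\dot x_i=f_i(x)$.
\end{proof}

Family (1) is Problem~(II) of \cite{DM}, and family (2) is the setting of \cite{BDG}. In particular, unless $\forall\exists\R=\mathrm{NP}$, no collection of sufficient conditions with certificates checkable in polynomial time covers all the cases in which signs force a positive solution.

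\subsection{Integer coefficients}

\begin{cor}\label{cor:integer}
Deciding whether every member of a sign pattern with integer coefficients has a positive real solution is Turing equivalent to Hilbert's tenth problem over $\Q$.
\end{cor}

\begin{proof}
By rescaling the equations, the question is whether $N(\Sigma)$ has a rational point. Given $P\in\Z[X_1,\dots,X_n]$, let
\[
S=\bigl\{\mu\in(0,1)^{2n}:P(\mu_1^{-1}-\mu_2^{-1},\dots,\mu_{2n-1}^{-1}-\mu_{2n}^{-1})=0\bigr\}.
\]
Then $P$ has a rational zero if and only if $S$ has a rational point. By Theorem~\ref{th:univ}(2), this holds if and only if $N(\Sigma)$ has one.

Conversely, a quantifier-free description of $N(\Sigma)$ is computable. Inequalities between rational numbers are Diophantine by the four-square theorem.
\end{proof}

The preprint \cite{OpenAI} proves that no algorithm decides whether an integer polynomial has a rational zero. Granting that result, which we use nowhere else, the problem in Corollary~\ref{cor:integer} is undecidable.

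\end{document}
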